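\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\one}{\mathbf{1}}
\title{The complexity of $(a:b)$-choosability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix integers $a \geq b \geq 1$, and suppose that each vertex $v$ of a graph $G$ carries a list $S(v)$ of colors. A {\em choice} selects a $b$-element subset of every list so that adjacent vertices receive disjoint subsets. Following Erd\H{o}s, Rubin and Taylor~\cite{ERT}, we call $G$ {\em $(a:b)$-choosable} if a choice exists whenever all the lists have size $a$. Our subject is the complexity of recognizing these graphs, with $a$ and $b$ regarded as constants.

\vspace{3 mm}
\noindent
{\bf $(a:b)$-CHOOSABILITY} \\
INSTANCE: A graph $G$. \\
QUESTION: Is $G$ $(a:b)$-choosable?

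\vspace{3 mm}
The case $b=1$ is completely understood. The characterization of $2$-choosable graphs in~\cite{ERT} gives a polynomial algorithm for $a=2$, and the same paper proves $\Pi_2^p$-completeness when lists of sizes $2$ and $3$ are mixed. Gutner~\cite{G} (see also~\cite{GT}) deduced $\Pi_2^p$-completeness for every $a \geq 3$, already for bipartite graphs.

These results do not carry over to $b \geq 2$ by scaling. A $k$-choosable graph need not be $(kb:b)$-choosable~\cite{DHS,GX,HL}. In the other direction, every bipartite graph, however large its choice number, is $(2b:b)$-choosable for some $b$~\cite{ATV}. When $b$ is odd, $(2b:b)$-choosability coincides with $2$-choosability~\cite{G,TV}, and for $(4:2)$-choosability a characterization is conjectured in~\cite{MPZ}. We know of no earlier hardness result for any pair with $b \geq 2$.

Our first theorem handles all the pairs with $a \leq 2b$.
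\begin{theo}
\label{t1}
If $a \leq 2b$, then {\bf $(a:b)$-CHOOSABILITY} can be solved in linear time.
\end{theo}
The main result concerns the remaining range.
\begin{theo}
\label{t2}
For every $b$ there is a number $a_0(b)=O(b^3 \log (2b))$ with the following property. Let $a>2b$, and let $r$ be the remainder of $a$ modulo $b$. If $r=0$, or $r$ divides $b-1$, or $a \geq a_0(b)$, then {\bf $(a:b)$-CHOOSABILITY} is $\Pi_2^p$-complete, even for bipartite graphs.
\end{theo}
Together the two theorems locate, for every $b$, the list size at which the problem becomes hard.
\begin{coro}
\label{c1}
For every $b$, {\bf $(a:b)$-CHOOSABILITY} is solvable in linear time for $a \leq 2b$. It is $\Pi_2^p$-complete for $a=2b+1$, for $a=kb$ with $k \geq 3$, and for all but finitely many other values $a>2b$.
\end{coro}
\begin{coro}
\label{c2}
If $b \leq 3$, then {\bf $(a:b)$-CHOOSABILITY} is $\Pi_2^p$-complete for every $a>2b$.
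\end{coro}
We expect Corollary~\ref{c2} to hold for all $b$, but we have not proved this. For each $b \geq 4$ finitely many values of $a$ are left undecided, the first such pair being $(10:4)$.

The proof of Theorem~\ref{t2} rests on a gadget with two terminals whose lists can exclude any prescribed pair of color sets at the terminals, but can never exclude two pairs. Section 2 proves Theorem~\ref{t1}. Section 3 shows that constraints which exclude a single tuple lead to a $\Pi_2^p$-hard problem. Section 4 constructs the gadgets, and Section 5 completes the reduction.

Throughout, a {\em $b$-set} is a set of $b$ colors. We write $\one_A$ for the indicator vector of a set $A$ of colors, and $\|\cdot\|$ for the $\ell_1$-norm.

\section{A linear time algorithm for $a \leq 2b$}

In this section we show that $(2b:b)$-choosable graphs have bounded treewidth, and that the problem is easy on graphs of bounded treewidth.
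\begin{lemma}
\label{l21}
For every $b$ there is a $w$ such that every $(2b:b)$-choosable graph has treewidth at most $w$.
\end{lemma}
{\bf Proof}\,
Let $F$ be obtained from a path on $\binom{2b}{b}$ vertices by joining each vertex by an edge to a triangle of its own. We claim that no subdivision of $F$ is $(2b:b)$-choosable.

Such a subdivision consists of a tree $T$ and $\binom{2b}{b}$ disjoint cycles, each meeting $T$ in one vertex. Give all the vertices of $T$ the same list $K$ of size $2b$. In a choice on $T$ adjacent vertices receive complementary subsets of $K$, so $T$ has exactly $\binom{2b}{b}$ choices. Match these choices with the cycles.

Consider a cycle $v,v_1,\ldots,v_n$ with $v \in T$ and $n \geq 2$, and let $A$ be the set that $v$ receives in the matching choice. Take disjoint $b$-sets $Z_1,\ldots,Z_{n-1}$ of new colors, put $Z_0=Z_n=A$, and give $v_i$ the list $Z_{i-1} \cup Z_i$. If $v$ receives $A$, then $v_1,\ldots,v_n$ can use only the $(n-1)b$ new colors, each at most once. This is too few. Hence no choice on $T$ extends, which proves the claim.

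Since $F$ has maximum degree $3$, a graph with no subdivision of $F$ has no $F$-minor. Since $F$ is planar, such graphs have bounded treewidth by the theorem of Robertson and Seymour~\cite{RS}. $\Box$

\vspace{2 mm}
For $b=1$ the next lemma is due to Fellows et al.~\cite{F}.
\begin{lemma}
\label{l22}
For fixed $a$, $b$ and $w$, one can decide in linear time whether a graph, given with a tree decomposition of width at most $w$, is $(a:b)$-choosable.
\end{lemma}
{\bf Proof}\,
We may assume that the decomposition is nice, has linear size, and has empty bags at the root and the leaves (see~\cite{K}). Let $B_t$ be the bag of the node $t$, and let $G_t$ be the graph induced by the bags in the subtree of $t$. The {\em trace} of an assignment of lists of size $a$ to $G_t$ is the pair $(S,{\cal C})$, where $S$ gives the lists on $B_t$ and ${\cal C}$ is the set of restrictions to $B_t$ of the choices on $G_t$. For every $t$ we compute all the traces in which $S$ uses only colors of the palette $P=\{1,\ldots,a(w+1)\}$. Their number is bounded.

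If $t$ introduces $v$, then all the neighbors of $v$ in $G_t$ lie in $B_t$. We combine each trace of the child with each list for $v$, and extend the members of ${\cal C}$ in all proper ways.

If $t$ forgets $v$, we restrict the traces of the child to $B_t$. Nothing is lost, since the list of $v$ can be moved into $P$ by a permutation of the colors which fixes every color in the lists on $B_t$.

If $t$ is a join node, then outside $B_t$ the lists on the two sides are assigned independently, and no edge joins the two sides. Thus the traces at $t$ are the pairs $(S,{\cal C}_1 \cap {\cal C}_2)$, where $(S,{\cal C}_1)$ and $(S,{\cal C}_2)$ are traces of the two children.

Each step takes constant time. The graph is $(a:b)$-choosable if and only if no trace at the root has ${\cal C}=\emptyset$. $\Box$

\vspace{2 mm}
\noindent
{\bf Proof of Theorem~\ref{t1}}\,
If $a<2b$, then an edge with two equal lists has no choice, so the $(a:b)$-choosable graphs are the edgeless ones. Let $a=2b$, and take $w$ from Lemma~\ref{l21}. Bodlaender's algorithm~\cite{B} either finds a tree decomposition of width at most $w$ or reports that none exists, in linear time. In the first case we apply Lemma~\ref{l22}, and in the second we reject. $\Box$

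\section{A hard problem on forbidden tuples}

In this section we isolate the part of the reduction which does not depend on $a$ and $b$.

A {\em scheme} consists of a set of Boolean variables and a list of {\em scopes}. A scope is an ordered pair or triple of distinct variables, and the same scope may be listed more than once. A {\em prohibition} specifies one forbidden tuple of values for each listed scope. The scheme is {\em safe} if for every prohibition some assignment of the variables avoids all the forbidden tuples. This is a Boolean version of the single-conflict coloring of~\cite{DEKO}. The proof below follows the plan of the reduction in~\cite{ERT}, in which a signal is propagated from each quantified variable to the clauses.
\begin{lemma}
\label{l31}
Deciding whether a scheme is safe is $\Pi_2^p$-hard.
\end{lemma}
{\bf Proof}\,
It is $\Pi_2^p$-complete to decide the truth of a sentence
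$$
\Phi=\forall x_1 \cdots \forall x_k \, \exists x_{k+1} \cdots \exists x_n \; (D_1 \wedge \cdots \wedge D_m),
$$
where each clause $D_j$ is a disjunction of three distinct literals~\cite{S,W}. For each of the $2n$ literals $\ell$ we build a {\em chain}. Its variables are $\ell^0$ and $\ell^j,h_\ell^j,o_\ell^j$ for $1 \leq j \leq m$, and its scopes are
\begin{equation}
\label{e31}
(\ell^{j-1},h_\ell^j), \qquad (\ell^{j-1},h_\ell^j,\ell^j), \qquad (\ell^{j-1},h_\ell^j,o_\ell^j) \qquad (1 \leq j \leq m).
\end{equation}
We list the scope $(x_i^0,\bar{x}_i^0)$ twice if $i \leq k$ and once if $i>k$. For each clause $D_j=\ell_1 \vee \ell_2 \vee \ell_3$ we list the scope $(o_{\ell_1}^j,o_{\ell_2}^j,o_{\ell_3}^j)$. We claim that this scheme is safe if and only if $\Phi$ is true.

Suppose that $\Phi$ is false, and fix values of $x_1,\ldots,x_k$ which have no satisfying extension. In the scopes (\ref{e31}) forbid $(1,0)$, $(1,1,0)$ and $(1,1,0)$, respectively. Then $\ell^0=1$ forces $o_\ell^j=1$ for all $j$. For $i \leq k$, let $\ell$ be the false literal of $x_i$, and forbid the two pairs in which $\ell^0=0$. For $i>k$ forbid $(0,0)$. In the scope of each clause forbid $(1,1,1)$.

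Assume that some assignment avoids all these tuples. For each $i>k$ some literal $\ell$ of $x_i$ has $\ell^0=1$, and we declare one such literal false. Now every false literal $\ell$ has $\ell^0=1$. Some clause has three false literals, and its scope receives $(1,1,1)$, a contradiction. So the scheme is not safe.

Suppose next that $\Phi$ is true, and fix any prohibition. The chain of $\ell$ can be satisfied in two ways.
\begin{enumerate}
\item
Any value of $\ell^0$ extends to the whole chain. Indeed, for $j=1,\ldots,m$ choose $h_\ell^j$, $\ell^j$ and $o_\ell^j$ in this order. Each of them completes just one scope of the chain.
\item
Whenever $\ell$ occurs in $D_j$, give $o_\ell^j$ the value opposite to its entry in the forbidden tuple of $D_j$. Give the other variables $o_\ell^j$, and $\ell^m$, arbitrary values. For $j=m,\ldots,1$ choose the pair $(\ell^{j-1},h_\ell^j)$. This is possible, since the three scopes (\ref{e31}) exclude at most three of its four values. Call the result the {\em quiet} assignment of the chain, and let $q(\ell)$ be the value it gives to $\ell^0$.
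\end{enumerate}
Let $i \leq k$. At least two values of the pair $(x_i^0,\bar{x}_i^0)$ are allowed, and they differ in some coordinate. Hence there are a literal $\ell$ of $x_i$ and an allowed pair with $\ell^0=q(\ell)$. Use this pair and declare $\ell$ true. Since $\Phi$ is true, these truth values extend to a satisfying assignment. For $i>k$, with true literal $\ell$, put $\ell^0=q(\ell)$ and choose the other coordinate so as to avoid the single forbidden pair.

Use the quiet assignment on the chains of the true literals, and extend the other chains as in~1. Every clause contains a true literal, so its forbidden tuple is avoided as well. $\Box$

\section{Gadgets which forbid a single pair}

In this section we construct the gadgets. Let $a>2b$, and let $r$ be the remainder of $a$ modulo $b$. An integer $s$ is {\em admissible} if $b \leq s \leq a$ and $s \equiv a \pmod b$.

Consider a bipartite graph with two {\em terminals} $x$ and $y$, which lie in the same class and have no common neighbor. Suppose that every other vertex is given an admissible {\em size}. Once these vertices have lists of the given sizes, we say that a pair $(A,B)$ of $b$-sets is {\em forbidden} if putting $A$ on $x$ and $B$ on $y$ does not extend to a choice. Here $A$ and $B$ are arbitrary, and may intersect or coincide. The graph is a {\em link} if
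\begin{enumerate}
\item[(L1)] every assignment of lists forbids at most one pair, and
\item[(L2)] every pair is forbidden by some assignment of lists.
\end{enumerate}

Two of our three constructions use the following lemma on paths. The sets $Y_i$ in its proof are those used for paths in~\cite{MPZ}. See also~\cite{C} for a Hall-type criterion.
\begin{lemma}
\label{l41}
Let $v_1,\ldots,v_n$ be a path with $n \geq 2$ and with lists $S_1,\ldots,S_n$, where $|S_1|,|S_n| \geq b$ and $|S_i| \geq 2b$ for $1<i<n$. If there is no choice, then
$$
\sum_{i=1}^n |S_i| + \Big\| \sum_{i=1}^n (-1)^i \one_{S_i} \Big\| \leq 2bn-2.
$$
\end{lemma}
{\bf Proof}\,
Put $Y_{n+1}=\emptyset$ and $Y_i=S_i \setminus Y_{i+1}$ for $i=n,\ldots,1$. Let $C_0=\emptyset$. For $i=1,\ldots,n-1$ select a $b$-set $C_i \subseteq S_i \setminus C_{i-1}$ with as many elements in $Y_i$ as possible. Write $e_i=|C_i \cap Y_{i+1}|$. Then $e_0=0$, and for $1 \leq i<n$,
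$$
e_i=|C_i \setminus Y_i|=\max(0,\,e_{i-1}+b-|Y_i|).
$$
As there is no choice, $|S_n \setminus C_{n-1}|=|Y_n|-e_{n-1}<b$. If $j \leq n$ is the largest index with $e_{j-1}=0$, it follows that
$$
|Y_j|+\cdots+|Y_n|<b(n-j+1).
$$
Now $|Y_i|+|Y_{i+1}| \geq |S_i| \geq 2b$ for $1<i<n$, and $|Y_n| \geq b$. Grouping the terms in consecutive pairs shows that $j \geq 2$ is impossible. Hence $\sum_{i=1}^n |Y_i| \leq bn-1$.

Suppose that the color $c$ lies in $S_i$ for $\alpha_c$ odd and $\beta_c$ even indices $i$. Since $S_i \subseteq Y_i \cup Y_{i+1}$, it lies in at least $\max(\alpha_c,\beta_c)$ of the sets $Y_i$. Therefore
$$
\sum_c (\alpha_c+\beta_c+|\alpha_c-\beta_c|)=2\sum_c \max(\alpha_c,\beta_c) \leq 2bn-2,
$$
which is the assertion. $\Box$

\begin{lemma}
\label{l42}
If $r=0$, then there is a link.
\end{lemma}
{\bf Proof}\,
The sizes $b$, $2b$ and $3b$ are admissible. Put $p=4b$ and $n=6p+1$, and take a path $v_1,\ldots,v_n$. Its two ends have size $b$, the $3p$ vertices of even index have size $3b$, and the rest have size $2b$. Join $x$ to $p$ of the vertices of even index, and join $y$ to the other $2p$. Given $(A,B)$, let $D_i$ be $A$, $B$ or $\emptyset$ according as $v_i$ is adjacent to $x$, to $y$ or to neither.

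To prove (L2), take disjoint $b$-sets $Z_1,\ldots,Z_{n-1}$ of new colors, put $Z_0=Z_n=\emptyset$, and give $v_i$ the list $Z_{i-1} \cup Z_i \cup D_i$. The path can use only the $(n-1)b$ new colors, each at most once, so $(A,B)$ is forbidden.

To prove (L1), let $L_i$ be the list of $v_i$, and put $u=\sum_i (-1)^i \one_{L_i}$. Suppose that $(A,B)$ is forbidden. Put $S_i=L_i \setminus D_i$ and $\delta=\sum_i |D_i \setminus L_i|$. Then
$$
\one_{S_i}=\one_{L_i}-\one_{D_i}+\one_{D_i \setminus L_i} \qquad \mbox{and} \qquad \sum_i |S_i|=2bn-2b+\delta.
$$
Lemma~\ref{l41} gives $\|\sum_i (-1)^i \one_{S_i}\| \leq 2b-2-\delta$, and hence
$$
\|u-p(\one_A+2\cdot\one_B)\| \leq 2b-2.
$$
Since $p>2(2b-2)$, at most one integer vector $\one_A+2\cdot\one_B$ satisfies this inequality. This vector determines both $A$ and $B$. $\Box$

\begin{lemma}
\label{l43}
If $r \geq 1$ and $r$ divides $b-1$, then there is a link.
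\end{lemma}
{\bf Proof}\,
The sizes $b+r$ and $2b+r$ are admissible. Put $t=(b-1)/r \geq 1$ and $n=2t$. A {\em channel} from a vertex $v$ to a vertex $z$ is a path $v,v_1,\ldots,v_n,z$ whose inner vertices are new and have size $2b+r$.

Let $L_i$ be the list of $v_i$, and put $u=\sum_i (-1)^i \one_{L_i}$. Suppose that $A$ on $v$ and $Z$ on $z$ do not extend to the channel. Remove $A$ from $L_1$ and $Z$ from $L_n$. The resulting lists have total size at least
$$
n(2b+r)-2b=2bn-2.
$$
By Lemma~\ref{l41} equality holds, so $A \subseteq L_1$ and $Z \subseteq L_n$, and the alternating sum in that lemma vanishes. This means that
\begin{equation}
\label{e41}
\one_Z=\one_A+u.
\end{equation}

Conversely, a channel can exclude any given pair $(A,Z)$. Take disjoint sets $Z_1,\ldots,Z_{n-1}$ of new colors, of size $b+r$ for odd indices and $b$ for even ones. Put $Z_0=A$, $Z_n=Z$ and $L_i=Z_{i-1} \cup Z_i$. The inner vertices can use only the $t(b+r)+(t-1)b=bn-1$ new colors, each at most once.

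A {\em stub} at $z$ is obtained from a channel by deleting $v$ and lowering the size of $v_1$ to $b+r$. The same two arguments, with $A=\emptyset$, show that a stub excludes at most one $b$-set on $z$, and that it can exclude any given one.

The link consists of a vertex $z$ of size $2b+r$, with $\binom{2b+r}{b}-3$ stubs at $z$, one channel from $x$ to $z$, and two channels from $y$ to $z$. All the channels have odd length, so the graph is bipartite with $x$ and $y$ in the same class. For (L2), let the stubs exclude all but three $b$-subsets of the list of $z$, and let each channel exclude one of these three when $x$ and $y$ receive $A$ and $B$.

For (L1), fix the lists and suppose that $(A,B)$ is forbidden. At least three $b$-subsets of the list of $z$ are excluded by no stub, and by (\ref{e41}) each channel excludes at most one of them. Thus there are exactly three, say $W_1,W_2,W_3$, and each channel excludes a different one. Adding the three equations (\ref{e41}) gives
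$$
\one_{W_1}+\one_{W_2}+\one_{W_3}=\one_A+2\cdot\one_B+u_1+u_2+u_3,
$$
where $u_1,u_2,u_3$ are the vectors of the channels. The sets $W_i$ and the vectors $u_i$ depend only on the lists. Hence the lists determine $\one_A+2\cdot\one_B$, and with it $A$ and $B$. $\Box$

\vspace{2 mm}
The third construction works for every nonzero remainder, but needs long lists. Let $h=h(b)$ be the least positive integer such that
\begin{equation}
\label{e42}
4b^2\log_2(20hb)+2b \leq h/4,
\end{equation}
and put $a_0(b)=2hb$. Then $h=O(b^2\log(2b))$ and $a_0(b)=O(b^3\log(2b))$.
\begin{lemma}
\label{l44}
If $r \geq 1$ and $a \geq a_0(b)$, then there is a link.
\end{lemma}
{\bf Proof}\,
The sizes $2b+r$ and $2hb+r$ are admissible. Put $s=\binom{b+r}{b}$. Take vertices $v_1,\ldots,v_{2h}$ of size $2b+r$, and join the first $h$ of them to $x$ and the others to $y$. Add $s^{2h}$ {\em test vertices} of size $2hb+r$, each joined to all the $v_i$. Given $(A,B)$, put $D_i=A$ for $i \leq h$ and $D_i=B$ for $i>h$.

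To prove (L2), give $v_i$ the list $D_i \cup P_i$, where the $P_i$ are disjoint sets of $b+r$ new colors. There are $s^{2h}$ ways to select $b$-sets $C_i \subseteq P_i$. For each of them, give one test vertex a list consisting of $\bigcup_i C_i$ and $r$ further colors. Since $r<b$, the pair $(A,B)$ is forbidden.

To prove (L1), fix the lists, let $L_i$ be the list of $v_i$, and suppose that $(A,B)$ is forbidden. Put $M_i=L_i \setminus D_i$, so that $b+r \leq |M_i| \leq 3b$. Consider any selection of $b$-sets $C_i \subseteq M_i$, with union $U$. The list $T$ of some test vertex {\em blocks} this selection, in the sense that $|T \setminus U|<b$. Since $|U| \leq 2hb \leq |T|$, this implies
\begin{equation}
\label{e43}
|U|>2hb-b \qquad \mbox{and} \qquad |U \setminus T|<b.
\end{equation}
It follows that
\begin{equation}
\label{e44}
\mbox{there are no $b$ disjoint pairs $\{i,j\}$ with $M_i \cap M_j \neq \emptyset$,}
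\end{equation}
since using a common color in each of these pairs would give $|U| \leq 2hb-b$. Deleting a maximal family of disjoint such pairs leaves a set $I$ of at least $2h-2b$ indices for which the sets $M_i$ are pairwise disjoint.

Fix the sets $C_i$ for $i \notin I$. A selection on $I$ is determined by the union $U_I=\bigcup_{i \in I} C_i$. If $T$ blocks the selection, then by (\ref{e43}) the symmetric difference of $U_I$ and $T$ has at most $2b+2b^2 \leq 4b^2$ elements. They all lie in $T \cup \bigcup_i M_i$, a set of at most $9hb$ colors. So each test vertex blocks at most $(10hb)^{4b^2}$ selections on $I$.

Let $k$ be the number of indices $i \in I$ with $D_i \not\subseteq L_i$. For each of them, the number of $b$-subsets of $M_i$ is at least
$$
\binom{b+r+1}{b}=\frac{b+r+1}{r+1}\,s \geq 2s.
$$
Every selection is blocked, and therefore
$$
s^{2h-2b}\,2^k \leq s^{2h}(10hb)^{4b^2}.
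$$
As $s \leq 2^{2b}$, we get $2^k \leq (20hb)^{4b^2}$. By (\ref{e42}), the inclusion $D_i \subseteq L_i$ fails for at most $k+2b \leq h/4$ of all the indices.

Now suppose that a second pair $(A',B')$ is forbidden, and assume by symmetry that $A' \neq A$. Applying the last conclusion to both pairs, we find at least $h/2$ indices $i \leq h$ with $A \cup A' \subseteq L_i$. A color of $A' \setminus A$ belongs to $M_i$ for all these indices. Since $h/2 \geq 2b$, this contradicts (\ref{e44}). $\Box$

\section{The hardness of $(a:b)$-choosability}

In this section we turn a scheme into a bipartite graph. For a function $f$ on the vertices of $G$, we call $G$ {\em $(f:b)$-choosable} if a choice exists whenever each $v$ has a list of size $f(v)$. The following lemma makes all the sizes equal. Its proof is the construction of~\cite[Lemma 6.2]{G}, with $b$-sets in place of single colors.
\begin{lemma}
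\label{l51}
Given a bipartite graph $G$ and a function $f$ with admissible values, one can construct in polynomial time a bipartite graph which is $(a:b)$-choosable if and only if $G$ is $(f:b)$-choosable.
\end{lemma}
{\bf Proof}\,
Let $X$ and $Y$ be the sets of vertices with $f(v)<a$ in the two classes of $G$. Take $\binom{a}{b}^2$ disjoint copies of $G$ and two new vertices $p$ and $q$ of size $a$. Join $p$ to every copy of $X$ and $q$ to every copy of $Y$, and increase the sizes of these vertices by $b$. This gives a bipartite graph $G'$ and a function $f'$ with admissible values.

If $G$ is $(f:b)$-choosable, then $G'$ is $(f':b)$-choosable, since we may choose at $p$ and $q$ first and then treat each copy separately. Conversely, suppose that some lists of sizes $f$ on $G$ admit no choice. Give $p$ and $q$ a list $K$ of $a$ new colors, and index the copies by the pairs $(P,Q)$ of $b$-subsets of $K$. On the copy $(P,Q)$ use the given lists, adding $P$ on $X$ and $Q$ on $Y$. If $p$ and $q$ receive $P$ and $Q$, then this copy has no choice.

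After at most $a/b$ repetitions all the sizes equal $a$. The order of the graph has grown by a constant factor. $\Box$

\vspace{2 mm}
\noindent
{\bf Proof of Theorem~\ref{t2}}\,
On a graph with $n$ vertices it suffices to consider lists contained in $\{1,\ldots,an\}$, so the problem is in $\Pi_2^p$.

By Lemmas~\ref{l42}, \ref{l43} and~\ref{l44} there is a link, and we fix one. A {\em loop} at a vertex $v$ is a copy of the link with both terminals identified with $v$. By (L1) and (L2), a loop excludes at most one $b$-set on $v$, and it can exclude any given one. Put $N=\binom{a}{b} \geq 3$.

Given a scheme, we construct a graph $G$ with sizes $f$ as follows.
\begin{enumerate}
\item Each variable becomes a vertex of size $a$ with $N-2$ loops.
\item Each scope of two variables becomes a link between their vertices.
\item Each scope of three variables becomes a new vertex of size $a$ with $N-3$ loops, joined by a link to each of the three variables.
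\end{enumerate}
All the loops and links are disjoint apart from their terminals. The graph $G$ is bipartite, with all the terminals in one class. By Lemmas~\ref{l31} and~\ref{l51}, it suffices to show that $G$ is $(f:b)$-choosable if and only if the scheme is safe.

Suppose that the scheme is safe, and let lists be given. At each variable select two $b$-subsets of its list which no loop excludes, and name them $0$ and $1$. The link of a scope of two variables forbids at most one pair of these values.

The vertex $z$ of a scope of three variables has at least three $b$-sets which no loop excludes, and each of its three links forbids at most one pair. Thus values of the three variables can fail to extend to $z$ and these links only if each variable carries the set occurring in the forbidden pair of its link. This happens for at most one triple of values.

Each scope therefore excludes at most one tuple. Since the scheme is safe, some assignment avoids all these tuples, and it extends to a choice on $G$.

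Suppose now that some prohibition cannot be avoided. Give every terminal the list $\{1,\ldots,a\}$. At each variable let the loops exclude all but two $b$-subsets, named $0$ and $1$. For a scope of two variables, let the link forbid the prohibited pair. For a scope of three variables with prohibited tuple $(\epsilon_1,\epsilon_2,\epsilon_3)$, let the loops at its vertex $z$ exclude all but three sets $W_1,W_2,W_3$. Let the $i$th link forbid $\epsilon_i$ on the $i$th variable together with $W_i$ on $z$. A choice from these lists would avoid the prohibition, so there is none. $\Box$

\vspace{2 mm}
\noindent
{\bf Proof of Corollary~\ref{c1}}\,
The first assertion is Theorem~\ref{t1}. For $a=2b+1$ we have $r=1$ if $b \geq 2$, and $r=0$ if $b=1$. For $a=kb$ we have $r=0$. These values, and all $a \geq a_0(b)$, are covered by Theorem~\ref{t2}. $\Box$

\vspace{2 mm}
\noindent
{\bf Proof of Corollary~\ref{c2}}\,
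For $b \leq 3$ every nonzero remainder modulo $b$ divides $b-1$, so Theorem~\ref{t2} applies to every $a>2b$. $\Box$

\begin{thebibliography}{99}

\bibitem{ATV} N. Alon, Zs. Tuza and M. Voigt, Choosability and fractional chromatic numbers, Discrete Math. 165/166 (1997), 31--38.

\bibitem{B} H. L. Bodlaender, A linear-time algorithm for finding tree-decompositions of small treewidth, SIAM J. Comput. 25 (1996), 1305--1317.

\bibitem{C} M. M. Cropper, J. L. Goldwasser, A. J. W. Hilton, D. G. Hoffman and P. D. Johnson, Extending the disjoint-representatives theorems of Hall, Halmos, and Vaughan to list-multicolorings of graphs, J. Graph Theory 33 (2000), 199--219.

\bibitem{DEKO} Z. Dvo\v{r}\'ak, L. Esperet, R. J. Kang and K. Ozeki, Single-conflict colouring, J. Graph Theory 97 (2021), 148--160.

\bibitem{DHS} Z. Dvo\v{r}\'ak, X. Hu and J.-S. Sereni, A 4-choosable graph that is not $(8:2)$-choosable, Advances in Combinatorics 2019:5.

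\bibitem{ERT} P. Erd\H{o}s, A. L. Rubin and H. Taylor, Choosability in graphs, Congr. Numer. 26 (1980), 125--157.

\bibitem{F} M. R. Fellows, F. V. Fomin, D. Lokshtanov, F. Rosamond, S. Saurabh, S. Szeider and C. Thomassen, On the complexity of some colorful problems parameterized by treewidth, Inform. and Comput. 209 (2011), 143--153.

\bibitem{GX} Y. Gu and R. Xu, The strong fractional choice number can exceed the choice number by an arbitrarily large amount, arXiv:2611.03236 (2026).

\bibitem{G} S. Gutner, Choice numbers of graphs, M.Sc. thesis, Tel-Aviv University, 1992.

\bibitem{GT} S. Gutner and M. Tarsi, Some results on $(a:b)$-choosability, Discrete Math. 309 (2009), 2260--2270.

\bibitem{HL} X. Hu and J. Li, Counterexamples to relaxed multiplication in list coloring, arXiv:2611.03151 (2026).

\bibitem{K} T. Kloks, Treewidth: Computations and Approximations, Lecture Notes in Computer Science 842, Springer, 1994.

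\bibitem{MPZ} J. Meng, G. J. Puleo and X. Zhu, On $(4,2)$-choosable graphs, J. Graph Theory 85 (2017), 412--428.

\bibitem{RS} N. Robertson and P. D. Seymour, Graph minors. V. Excluding a planar graph, J. Combin. Theory Ser. B 41 (1986), 92--114.

\bibitem{S} L. J. Stockmeyer, The polynomial-time hierarchy, Theoret. Comput. Sci. 3 (1976), 1--22.

\bibitem{TV} Zs. Tuza and M. Voigt, Every 2-choosable graph is $(2m,m)$-choosable, J. Graph Theory 22 (1996), 245--252.

\bibitem{W} C. Wrathall, Complete sets and the polynomial-time hierarchy, Theoret. Comput. Sci. 3 (1976), 23--33.

\end{thebibliography}

\end{document}
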